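\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lie}{Lie}
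\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Riemann--Roch Formulas and Derived Equivalences]{Riemann--Roch Formulas and Derived Equivalences for\\ Non-Compact Deligne--Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivariant Hirzebruch--Riemann--Roch formula for every smooth Deligne--Mumford stack, with an action of a connected reductive group, on which the equivariant index of coherent sheaves is defined. This includes the formula for torus actions conjectured by Coates, Iritani, Jiang and Segal. We also show that two toric orbifolds are $K$-equivalent if and only if the identity map of the torus extends to an equivariant derived equivalence after dividing by a finite subgroup. Neither result assumes projectivity.
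\end{abstract}

\maketitle

\section{Introduction}

We extend the main results of Coates--Iritani--Jiang--Segal~\cite{CIJS}. They formulate an equivariant Hirzebruch--Riemann--Roch (HRR) formula for a smooth Deligne--Mumford stack $X$ with an action of a torus $T$, under two hypotheses:
\begin{itemize}
\item[(P1)] the coarse moduli space $|X|$ is projective over an affine variety;
\item[(P2)] $H^0(X,\cO)^T=\CC$, and the weights of $H^0(X,\cO)$ lie in a strictly convex cone.
\end{itemize}
They prove the formula for toric $X$, and conjecture that (P1) and (P2) suffice in general. We prove this conjecture. More generally, we allow any connected reductive group $G$ in place of $T$, and we replace both hypotheses by the requirement that the index exist:
\begin{itemize}
\item[(F)] $H^i(X,\cF)^G$ is finite dimensional for all $i$ and all $G$-equivariant coherent sheaves $\cF$.
\end{itemize}
Condition (F) forces the fixed locus of a maximal torus to be compact, and it implies the HRR formula (Theorem~\ref{thm:HRR}). One might hope that the formula holds for a single vector bundle as soon as its two sides are defined. This is true when $X$ is proper over an affine variety (Theorem~\ref{thm:affine}). In general it is false, even when (P2) holds (Example~\ref{ex:counter}).

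The fixed point method goes back to Atiyah--Segal~\cite{AS}, and we use it in the algebraic form due to Thomason~\cite{Th87,Th92}. For compact orbifolds and stacks, Riemann--Roch is due to Kawasaki~\cite{Kawasaki} and To\"en~\cite{Toen}; see \cite{Vergne,Edidin} for equivariant versions. Halpern-Leistner~\cite{HL} has a $K$-theoretic index formula for stacks that carry a $\Theta$-stratification, which we do not assume. Condition (F) says that $[X/G]$ is cohomologically proper, a notion studied in~\cite{HLP,KP}. When $G$ is a torus our proof is a short combination of Thomason's method with the Kawasaki--To\"en theorem. For other groups the weight spaces of a maximal torus can be infinite dimensional, and that argument breaks down. We replace characters by Lie algebra cohomology, following Kostant~\cite{Kostant}, and compute the contribution of the fixed locus by comparing a relative de Rham complex with the Koszul complex of a vector field. This comparison adapts ideas of Carrell--Lieberman~\cite{CL} and Witten~\cite{Witten}.

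In \S\S\ref{sec:star}--\ref{sec:derived} we turn to derived categories. The pull-push functor attached to a single crepant toric wall-crossing is an equivalence by Kawamata~\cite{Kaw05}, and an equivariant equivalence by~\cite{CIJS}. For a general $K$-equivalence of toric orbifolds $X_\pm$ this functor need not be an equivalence (Example~\ref{ex:A4}). We show that nevertheless
\[
D^b_H(X_-)\cong D^b_H(X_+)
\]
for every closed subgroup $H$ of the torus that contains a certain finite subgroup. The fans are arbitrary. There is a corresponding result for inequalities of canonical divisors, and both results have converses (Theorem~\ref{thm:DK}). The closest earlier work is that of Borisov--Orlov~\cite{BO}, and like them we factor a birational map into stellar moves. They take $H$ to be the whole torus, and show that the category then depends only on the PL type of the fan, so that it does not detect $K$-equivalence. Kawamata~\cite{Kaw16} studies the projective case, with $H$ trivial, by means of flops. We do not use that work, and we obtain no bound on the finite subgroup.

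We work over $\CC$. Deligne--Mumford stacks and algebraic spaces are separated and of finite type, and fixed loci carry their reduced structure.

\section{The Hirzebruch--Riemann--Roch Formula for Reductive Groups}
\label{sec:HRR}

Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup, and $M$ the character lattice of the maximal torus $T$. The positive roots are the weights of $\fn=\Lie U$. Write $\rho$ for their half-sum and
\[
\Delta=\prod_{\alpha>0}(1-e^{-\alpha})\in\ZZ[M].
\]
In the setting of~\cite{CIJS} we have $G=T$ and $\Delta=1$.

Let $G$ act on a smooth Deligne--Mumford stack $X$, and let $E$ be an equivariant vector bundle. Suppose that each irreducible representation $V_\mu$ has finite multiplicity in each $H^i(X,E)$. This holds under (F), as one sees by tensoring with $V_\mu^\vee$. Let $m_\mu(E)$ be the alternating sum of these multiplicities. The index $\sum_\mu m_\mu(E)V_\mu$ need not have a $T$-character. However, the Weyl character formula gives a meaning to the product of its character with $\Delta$:
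\[
\nu(E)=\sum_\mu m_\mu(E)\sum_w(-1)^{\ell(w)}e^{w(\mu+\rho)-\rho}.
\]
Here $w$ runs over the Weyl group, and $\nu(E)$ lies in the $\ZZ[M]$-module $\ZZ[\![M]\!]$ of all formal sums $\sum_{m\in M}a_me^m$. If $G=T$ then $\nu(E)$ is the equivariant Euler characteristic $\chi(X,E)=\sum_i(-1)^i\ch H^i(X,E)$.

As in~\cite{Brion88}, we call $\nu\in\ZZ[\![M]\!]$ \emph{summable} if $s\nu\in\ZZ[M]$ for some non-zero $s\in\ZZ[M]$. The rational function $\Sum\nu=(s\nu)/s\in\Frac\ZZ[M]$ is then independent of $s$.

We next recall the other side of the formula from~\cite[\S2]{CIJS}. On a component of the inertia stack $IX$, the pull-back of $E$ splits into eigenbundles for the tautological automorphism. List the $T$-equivariant Chern roots $x$ of these eigenbundles together with their eigenvalues $\zeta$, and set
\[
\tch(E)=\sum\zeta e^x,\qquad
\tTd(E)=\prod_{\zeta=1}\frac{x}{1-e^{-x}}\prod_{\zeta\neq1}\frac{1}{1-\zeta^{-1}e^{-x}},\qquad \tTd_X=\tTd(TX).
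\]
Let $X^T$ be the preimage of $|X|^T$. It is smooth. Let $\cN$ be its normal bundle, and $\cN_1$ the eigenbundle of $\cN$ on $I(X^T)$ with $\zeta=1$. Then $I(X^T)$ is the fixed locus of $IX$, and its normal bundle is $\cN_1$. When $X^T$ is proper, one defines
\[
\int_{IX}a=\int_{I(X^T)}\frac{a}{e_T(\cN_1)}.
\]
This lies in the field $\widehat S_T$ of series $\sum_{n\geq n_0}a_n$, where $a_n$ is a homogeneous rational function of degree $n$ on $\Lie T$. Expanding exponentials embeds $\Frac\CC[M]$ in $\widehat S_T$.

\begin{theorem}
\label{thm:HRR}
Let $X$ be a smooth Deligne--Mumford stack with a $G$-action satisfying \textup{(F)}. Then $X^T$ is proper. For every $G$-equivariant vector bundle $E$, the series $\nu(E)$ is summable and
\begin{equation}
\label{eq:HRR}
\frac{\Sum\nu(E)}{\Delta}=\int_{IX}\tch(E)\cup\tTd_X.
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:affine}
Let $X$ be a smooth Deligne--Mumford stack with a $G$-action. Suppose that $X$ is proper over an affine variety and that $X^T$ is proper. If $E$ is a $G$-equivariant vector bundle whose cohomology groups have finite multiplicities, then $\nu(E)$ is summable and \eqref{eq:HRR} holds.
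\end{theorem}

Both theorems are proved in \S\ref{sec:loc}.

\begin{corollary}
The formula \cite[(2.2)]{CIJS} holds for every smooth Deligne--Mumford stack with a torus action satisfying \textup{(P1)} and \textup{(P2)}.
\end{corollary}

\begin{proof}
By (P1), $H^i(X,\cF)$ is a finite module over the finitely generated algebra $H^0(X,\cO)$. Its invariant part is therefore finite over $H^0(X,\cO)^T=\CC$, so (F) holds. The rational function of which $\chi(X,E)$ is the Laurent expansion is $\Sum\chi(X,E)$. Thus \eqref{eq:HRR} is the formula in question.
\end{proof}

\begin{remark}
Among series supported in a translate of a given strictly convex polyhedral cone, a summable series is determined by its sum. So under (P1) and (P2) the formula computes every multiplicity. In general it determines $\nu(E)$ only up to $\ZZ[M]$-torsion. For instance, $\Cstar$ acting on itself has $\nu(\cO)=\sum_{n\in\ZZ}q^n$, which has sum zero.
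\end{remark}

\begin{example}
Condition (F) holds in the following cases, in each of which (P1) may fail.
\begin{enumerate}
\item $X$ is the toric stack of any simplicial stacky fan and $G$ is its big torus. Use the \v Cech complex of the standard charts.
\item $X$ is the total space of any vector bundle on a proper stack, and $G=\Cstar$ scales the fibres. Each weight piece of $\cF$ is coherent on the base.
\item $X=G/H$ for any closed subgroup $H$. Here $H^i(X,\cF)^G$ is the rational cohomology of a finite dimensional representation of $H$.
\end{enumerate}
\end{example}

\begin{example}
The anti-diagonal $\Cstar$-action on $\CC^2$ is excluded in~\cite{CIJS}, because its weight spaces are infinite dimensional. It extends to an action of $G=SL_2$, which satisfies (F). Every irreducible representation occurs once in $H^0(\CC^2,\cO)$, so $\nu(\cO)=\sum_{n\geq0}(q^n-q^{-n-2})$. We find
\[
\frac{\Sum\nu(\cO)}{\Delta}=\frac{1+q^{-1}}{(1-q)(1-q^{-2})}=\frac{1}{(1-q)(1-q^{-1})},
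\]
which is the contribution of the origin to the integral.
\end{example}

\begin{example}
\label{ex:counter}
We show that \eqref{eq:HRR} can fail when both sides are defined. Let $C$ be an elliptic curve, $C^\natural\to C$ the $\mathbb G_a$-torsor with class $0\neq c\in H^1(C,\cO)$, and $L$ a non-torsion line bundle of degree zero. Let $L^\times$ be the associated $\Cstar$-torsor, and let $G=\Cstar$ act on the smooth threefold
\[
X=C^\natural\times_C L^\times.
\]
This is an anti-affine algebraic group; for the cohomology of such groups see~\cite{Brion13}.

The push-forward of $\cO_X$ to $C$ is $\bigoplus_{k\in\ZZ}\cA\otimes L^k$. Here $\cA=\bigcup_{n\ge0}\cA_n$ is filtered by polynomial degree, $\cA_n/\cA_{n-1}\cong\cO_C$, and the extension $\cA_n/\cA_{n-2}$ has class $\pm nc$ for $n\geq1$. The summands with $k\neq0$ have no cohomology, because $L^k$ has none. By induction on $n$, the connecting map $H^0(\cA_n/\cA_{n-1})\to H^1(\cA_{n-1})$ is an isomorphism for $n\geq1$. Hence $H^\bullet(X,\cO)=\CC$, in degree zero and weight zero. So (P2) holds and $\chi(X,\cO)=1$. But $X^T$ is empty, and the integral is $0$.
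\end{example}

\section{Localization of the Equivariant Index}
\label{sec:loc}

We write $K_H(X)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $X$, and $i$ for the inclusion of the $T$-fixed locus.

\subsection{The Integral over the Fixed Locus}

The following lemma is Thomason's argument~\cite{Th92}, applied to a stack.

\begin{lemma}
\label{lem:conc}
Let $T$ act on a Deligne--Mumford stack $X$. For each $\alpha\in K_T(X)$ there exist $0\neq s\in\ZZ[M]$ and $\beta\in K_T(X^T)$ with $s\alpha=i_\star\beta$.
\end{lemma}

\begin{proof}
For an invariant open substack $X^\circ$ there is an exact sequence
\[
K_T(X\setminus X^\circ)\to K_T(X)\to K_T(X^\circ)\to0.
\]
So it suffices to show that $K_T(X)$ is a torsion module when $X^T=\emptyset$. By Noetherian induction we may replace $X$ by a non-empty invariant open substack of its reduction. By Sumihiro's theorem we may therefore assume that $|X|$ is an affine variety. The action on $|X|$ is non-trivial, so there is a non-zero eigenfunction of some weight $m\neq0$. Once it is inverted, $1-e^m$ annihilates $K_T(X)$.
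\end{proof}

\begin{proposition}
\label{prop:integral}
Suppose that $X$ is smooth and $X^T$ is proper. Let $E$ be a $T$-equivariant vector bundle with $s[E]=i_\star\beta$ in $K_T(X)$. Then
\[
\chi(X^T,\beta)=s\int_{IX}\tch(E)\cup\tTd_X.
\]
\end{proposition}

\begin{proof}
Put $F=X^T$. After replacing $T$ by a finite cover, which changes neither side, $T$ acts trivially on $F$ and $\cN$ has no part of weight zero; see \cite[\S5.3]{Kresch} and \cite[Appendix~A]{AKLPR}. Thus $K_T(F)=K(F)\otimes\ZZ[M]$. Since $i$ is a regular embedding, the self-intersection formula gives
\begin{equation}
\label{eq:self}
s\,[i^\star E]=\lambda_{-1}\cN^\vee\cdot\beta.
\end{equation}

Choose an injective homomorphism $l\colon M\to\RR$. For an abelian group $\Gamma$, let $\Gamma(\!(M)\!)$ be the group of series $\sum\gamma_me^m$ that have, for every $c$, only finitely many non-zero terms with $l(m)\leq c$. Let $K^0(F)$ be the Grothendieck ring of vector bundles. On each component of $F$, the class $\lambda_{-1}\cN^\vee$ is a product over the weights of $\cN^\vee$. The lowest coefficient of each factor is $1$ or, up to sign, a determinant line bundle. So $\lambda_{-1}\cN^\vee$ is a unit in $K^0(F)(\!(M)\!)$, and we can solve \eqref{eq:self} for $\beta$ in $K(F)(\!(M)\!)$.

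The Kawasaki--To\"en theorem~\cite{Kawasaki,Toen} states that $\chi(F,V)=\int_{IF}\tch(V)\,\tTd_F$ for a vector bundle $V$ on the smooth proper stack $F$. Applying it to each coefficient, we obtain
\[
\chi(F,\beta)=s\int_{IF}\frac{\tch(i^\star E)\,\tTd_F}{\tch(\lambda_{-1}\cN^\vee)}
\]
in the field $\CC(\!(M)\!)$. On each component of $IF$ the denominator is a non-zero Laurent polynomial plus a nilpotent class. The identity therefore holds in $\Frac\CC[M]$, and hence in $\widehat S_T$. Finally, the definitions give
\[
\frac{1}{\tch(\lambda_{-1}\cN^\vee)}=\frac{\tTd(\cN)}{e_T(\cN_1)}
\qquad\text{and}\qquad
\tTd_X|_{IF}=\tTd_F\,\tTd(\cN).\qedhere
\]
\end{proof}

If $G=T$ and (F) holds, then $\chi$ is a $\ZZ[M]$-linear map on $K_T(X)$. So $s\,\chi(X,E)=\chi(X^T,\beta)$, and \eqref{eq:HRR} follows once we know that $X^T$ is proper. For general $G$ the map $\chi$ is not defined on $K_T(X)$, and we need a substitute.

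\subsection{Lie Algebra Cohomology}

Call an algebraic space $Y$ with a $B$-action \emph{$B$-finite} if every coherent sheaf on $[Y/B]$ has finite dimensional cohomology. A space that is $B$-equivariantly proper over a $B$-finite space is $B$-finite. A $G$-space satisfying (F) is $B$-finite, because $[Y/B]\to[Y/G]$ is proper.

Fix $\xi\in\Lie T$ such that $m(\xi)\neq0$ for all non-zero $m\in M$. The adjoint action identifies $B/T$ with the affine space $\xi+\fn$. So $[Y/T]\to[Y/B]$ is a torsor under a vector bundle. By homotopy invariance \cite[Theorem~4.1]{Th87}, restriction is an isomorphism
\begin{equation}
\label{eq:BT}
K_B(Y)\xrightarrow{\ \sim\ }K_T(Y).
\end{equation}
It commutes with proper $B$-equivariant push-forward.

For a $B$-equivariant coherent sheaf $\cF$, consider the Chevalley--Eilenberg complex $\bigwedge^\bullet\fn^\vee\otimes\cF$ on $Y$. This is the relative de Rham complex of $[Y/T]\to[Y/B]$ with coefficients in $\cF$. By the Poincar\'e lemma, the weight $m$ part of its hypercohomology is $H^\bullet([Y/B],\cF\otimes e^{-m})$. If $Y$ is $B$-finite we can therefore set
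\[
\varphi(\cF)=\sum_j(-1)^j\ch\HH^j\Big(Y,\textstyle\bigwedge^\bullet\fn^\vee\otimes\cF\Big)\in\ZZ[\![M]\!].
\]
This defines a $\ZZ[M]$-linear map on $K_B(Y)$, which commutes with proper $B$-equivariant push-forward. Using \eqref{eq:BT}, we regard $\varphi$ as a map on $K_T(Y)$.

Kostant's theorem~\cite{Kostant} states that $H^j(\fn,V_\mu)$ has character $\sum_{\ell(w)=j}e^{w(\mu+\rho)-\rho}$. Suppose that $Y$ is a $G$-space satisfying (F) and that $\cF$ is $G$-equivariant, and define $\nu(\cF)$ as in \S\ref{sec:HRR}. The spectral sequence with $E_2$-terms $H^j(\fn,H^q(Y,\cF))$ then gives
\begin{equation}
\label{eq:Kostant}
\varphi(\cF)=\nu(\cF).
\end{equation}

\subsection{De Rham Complexes and Koszul Complexes}

The fixed locus $Y^T$ is usually not $B$-invariant, so we cannot evaluate $\varphi$ directly on a sheaf supported there. Instead we resolve such sheaves, generically, by complexes whose terms are $B$-equivariant.

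\begin{lemma}
\label{lem:mixed}
Let $A$ be a graded vector space, non-zero in only finitely many degrees. Let $a$ and $b$ be anticommuting square-zero operators on $A$, of degrees $1$ and $-1$. If $H(A,a)$ is finite dimensional, then the $\ZZ/2$-graded space $H(A,a+b)$ is finite dimensional and has the same Euler characteristic.
\end{lemma}

\begin{proof}
Give $u$ degree $2$, and filter the complex $(A[u^{\pm1}],a+ub)$ by powers of $u$. The filtration is finite in each degree. Its spectral sequence is $2$-periodic and starts from $H(A,a)[u^{\pm1}]$. Passing from one page to the next preserves the difference between the even and odd dimensions.
\end{proof}

Let $Z$ be a $B$-finite space, possibly singular, and let $Z\to V$ be a $B$-invariant morphism to a variety. The sheaves $\Omega^p=\bigwedge^p\Omega^1_{Z/V}$ are coherent and $B$-equivariant, and they vanish for large $p$. Let $d$ be the relative de Rham differential, and let $\iota$ be contraction with the vector field generated by $\xi$. Both are $T$-equivariant; moreover $d$ is $B$-equivariant and $\iota$ is $\cO_Z$-linear. Let $\cK=(\Omega^\bullet,\iota)$ be the Koszul complex, with $\Omega^p$ in degree $-p$. The vector field vanishes exactly on $Z^T$. So $\cK$ is exact outside $Z^T$, and there is an augmentation $\cK\to\cO_{Z^T}$.

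\begin{proposition}
\label{prop:deRham}
Suppose that $\cK\to\cO_{Z^T}$ is a quasi-isomorphism outside a closed subspace that is proper over $\CC$. Then $H^\bullet(Z^T,\cO)$ and $\HH^\bullet(Z,\cK)$ are finite dimensional, and
\[
\sum_p(-1)^p\varphi(\Omega^p)=\Delta\cdot\chi(Z,\cK).
\]
\end{proposition}

\begin{proof}
By \cite[Theorem~4.1]{AHR}, the algebraic space $Z$ has a $T$-equivariant \'etale cover by an affine scheme. Let $C^{p,q}$ be the space of \v Cech $q$-cochains of $\Omega^p$ for this cover. Choose signs so that the \v Cech differential $\delta$ anticommutes with $d$ and $\iota$. After a canonical truncation with respect to $\delta$, in a degree beyond the cohomological dimension of $Z$, only finitely many $C^{p,q}$ are non-zero.

By Cartan's formula, $d\iota+\iota d$ acts on the weight $m$ part of $C$ by the scalar $\pm m(\xi)$. For $m\neq0$ this part is therefore acyclic for both $\delta+d$ and $\delta+\iota$. Hence $T$ acts trivially on the hypercohomology of $(\Omega^\bullet,d)$ and of $\cK$. Writing $A=C^T$, we have
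\[
\HH^\bullet\big(Z,(\Omega^\bullet,d)\big)=H(A,\delta+d),\qquad \HH^\bullet(Z,\cK)=H(A,\delta+\iota).
\]
On $A$ the operators $d$ and $\iota$ anticommute.

Now consider the hypercohomology of the double complex $\bigwedge^j\fn^\vee\otimes\Omega^p$, with the Chevalley--Eilenberg and de Rham differentials. Filtering by $p$ shows that it has finite dimensional weight spaces, and that its Euler characteristic is $\sum_p(-1)^p\varphi(\Omega^p)$. Filtering by $j$ gives a spectral sequence that starts from $\bigwedge^j\fn^\vee\otimes H(A,\delta+d)$. A non-empty sum of positive roots is non-zero, so weight zero occurs only for $j=0$. It follows that $H(A,\delta+d)$ is finite dimensional. If $h$ denotes its Euler characteristic, then
\begin{equation}
\label{eq:h}
\sum_p(-1)^p\varphi(\Omega^p)=\Delta\cdot h.
\end{equation}

Put $\partial=\delta+d+\iota$. Apply Lemma~\ref{lem:mixed} to $A$, graded by $p+q$, with $a=\delta+d$ and $b=\iota$. We find that $H(A,\partial)$ is finite dimensional, with Euler characteristic $h$.

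Let $A'\subset A$ be obtained by replacing $\Omega^0$ with the ideal sheaf of $Z^T$. It is preserved by $\delta$, $d$ and $\iota$. Both $d$ and $\iota$ vanish on $A/A'$, and $H(A/A',\delta)=H^\bullet(Z^T,\cO)$. Our hypothesis implies that $H(A',\delta+\iota)$ is finite dimensional. Apply Lemma~\ref{lem:mixed} to $A'$, graded by $q-p$, with $a=\delta+\iota$ and $b=d$. It shows that $H(A',\partial)$ is finite dimensional. By the long exact sequence for $\partial$, so is $H^\bullet(Z^T,\cO)$. By the long exact sequence for $\delta+\iota$, so is $H(A,\delta+\iota)$.

Lemma~\ref{lem:mixed} now applies to $A$, graded by $q-p$, and gives $\chi(Z,\cK)=h$. Together with \eqref{eq:h}, this proves the Proposition.
\end{proof}

\subsection{A Localization Theorem for the Index}

\begin{theorem}
\label{thm:loc}
Let $Y$ be a $B$-finite algebraic space. Then $Y^T$ is proper, and for every $\gamma\in K_T(Y^T)$ we have
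\begin{equation}
\label{eq:loc}
\varphi(i_\star\gamma)=\Delta\cdot\chi(Y^T,\gamma).
\end{equation}
\end{theorem}

\begin{proof}
We argue by induction on $\dim Y$, starting with the empty space. Let $F\subset Y^T$ be an integral closed subspace, and let $W$ be the reduced closure of the $B$-invariant constructible set $U\cdot F$.

Each $U$-orbit contains at most one $T$-fixed point, because a strictly dominant cocharacter contracts $U\cdot y$ to $y$ for $y\in Y^T$. So the fibres of $U\times F\to W$ are cosets of stabilizers, and a general $B$-orbit in $W$ has codimension $\dim F$. By Rosenlicht's theorem there is a dominant $B$-invariant rational map $\pi\colon W\dashrightarrow V$ to a projective variety of dimension $\dim F$. Choose a dense $B$-invariant open subspace $W^\circ\subset W$ that is a smooth variety, is contained in $U\cdot F$, and on which $\pi$ is a smooth morphism. Then $(W^\circ)^T$ is a dense open subset $F^\circ$ of $F$.

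Let $Z\subset W\times V$ be the closure of the graph of $\pi|_{W^\circ}$. The projection $g\colon Z\to W$ is proper, and it is an isomorphism over $W^\circ$. Thus $Z$ is $B$-finite. The spaces $Z\setminus W^\circ$ and $W\setminus W^\circ$ are $B$-finite and of dimension less than $\dim Y$, so the Theorem holds for them.

Form the Koszul complex $\cK$ for $Z\to V$. On $W^\circ$, the vector field generated by $\xi$ is a section of the relative tangent bundle, which has rank $\dim W-\dim F$. Linearizing the action at a fixed point shows that the zero scheme of this section is the smooth subvariety $F^\circ$. The section is therefore regular, and $\cK|_{W^\circ}$ resolves $\cO_{F^\circ}$. So $\cK\to\cO_{Z^T}$ is a quasi-isomorphism outside $(Z\setminus W^\circ)^T$. This last space is proper by induction, and Proposition~\ref{prop:deRham} applies.

We first prove properness. Let $F'$ be the closure of $F^\circ$ in $Z$. The kernel of $\cO_{Z^T}\to\cO_{F'}$ is supported on $(Z\setminus W^\circ)^T$, so $H^0(F',\cO)$ is finite dimensional. If $F$ is a curve, this forces $F'$ to be proper, and hence $F$ too. Thus every closed integral curve in $Y^T$ is proper. This implies that $Y^T$ is proper: by Chow's lemma one reduces to a quasi-projective variety, and if that were not projective it would contain a closed curve running to the boundary.

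The classes $\gamma$ that satisfy \eqref{eq:loc} form a $\ZZ[M]$-submodule, and they are preserved by proper $B$-equivariant push-forward. The cohomology sheaves of $\cK$ define a class $\kappa\in K_T(Z^T)$ with
\[
i_\star\kappa=\sum_p(-1)^p[\Omega^p]\qquad\text{and}\qquad\chi(Z^T,\kappa)=\chi(Z,\cK).
\]
By Proposition~\ref{prop:deRham}, $\kappa$ satisfies \eqref{eq:loc}. Hence so does $g_\star\kappa\in K_T(W^T)$. The difference $g_\star\kappa-[\cO_F]$ vanishes on $F^\circ$, so it comes from $(W\setminus W^\circ)^T$ and satisfies \eqref{eq:loc} by induction. Therefore $[\cO_F]$ satisfies \eqref{eq:loc}. As $F$ varies, these classes generate the $\ZZ[M]$-module $K_T(Y^T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HRR}]
Let $c\colon X\to Y=|X|$ be the coarse moduli map. It is proper, $c_\star$ is exact, and $c_\star c^\star=\id$ on coherent sheaves. So $Y$ satisfies (F), and is $B$-finite. By Theorem~\ref{thm:loc}, $Y^T$ is proper, and hence so is $X^T$. Write $s[E]=i_\star\beta$ as in Lemma~\ref{lem:conc}. Then \eqref{eq:Kostant}, Theorem~\ref{thm:loc} and Proposition~\ref{prop:integral} give
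\[
s\,\nu(E)=\varphi\big(s[c_\star E]\big)=\varphi(i_\star c_\star\beta)=\Delta\cdot\chi(X^T,\beta)=s\,\Delta\int_{IX}\tch(E)\cup\tTd_X.
\]
Since $\chi(X^T,\beta)\in\ZZ[M]$, this proves both summability and \eqref{eq:HRR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The algebra $R=H^0(X,\cO)$ is finitely generated, and $f\colon X\to S=\Spec R$ is proper, surjective and $G$-equivariant. A torus acting on a non-empty proper algebraic space has a fixed point. So $S^T=f(X^T)$, and this set is finite because $X^T$ is proper.

The $R$-modules $H^j(X,E)$ are generated by finitely many isotypic components, each of which is a finite dimensional $R^G$-module. They are therefore annihilated by an ideal $J\subset R^G$ of finite codimension. Shrink $J$ so that $S_0=\Spec(R/JR)$ contains $S^T$. The scheme $S_0$ satisfies (F), since its ring of invariants is $R^G/J$. The class $\alpha=\sum_j(-1)^j[H^j(X,E)]\in K_G(S_0)$ has $\varphi(\alpha)=\nu(E)$, by \eqref{eq:Kostant}.

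Write $s[E]=i_\star\beta$. The classes $s\alpha$ and $i_\star f_\star\beta$ in $K_T(S_0)$ have the same image in $K_T(S)$. Thomason's theorem \cite[Th\'eor\`eme~2.1]{Th92} says that push-forward identifies both groups with $K_T(S^T)$ after tensoring with $\Frac\ZZ[M]$. After multiplying $s$ and $\beta$ by a non-zero element of $\ZZ[M]$, we may thus assume that $s\alpha=i_\star f_\star\beta$. Theorem~\ref{thm:loc} for $S_0$ gives $s\,\nu(E)=\Delta\cdot\chi(X^T,\beta)$, and Proposition~\ref{prop:integral} completes the proof.
\end{proof}

\section{Birational Transformations from Star Subdivisions}
\label{sec:star}

Let $N$ be a lattice of rank $n$, and let $Q=N\otimes\Cstar$. By a \emph{toric orbifold} we mean the smooth Deligne--Mumford stack $X\supset Q$ of a stacky fan in $N$~\cite{BCS}. Such a stacky fan consists of a finite simplicial fan $\Sigma$ and a non-zero lattice point $b_\tau$ on each ray $\tau$. We put no condition on the support $|\Sigma|$.

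Let $\psi\colon|\Sigma|\to\RR$ be the function that is linear on each cone and has $\psi(b_\tau)=1$. The invariant volume form on $Q$ has a simple pole along each toric divisor of $X$, so $\psi$ records the canonical divisor. Given toric orbifolds $X_\pm$ with the same lattice, we write $K_{X_-}\leq K_{X_+}$ if
\[
|\Sigma_-|=|\Sigma_+|\qquad\text{and}\qquad\psi_+\leq\psi_-.
\]
This means that there is a toric orbifold $\widetilde X$ with proper birational toric maps $f_\pm\colon\widetilde X\to X_\pm$, and that $f_-^\star K_{X_-}\leq f_+^\star K_{X_+}$. The case $\psi_+=\psi_-$ is \emph{$K$-equivalence}. The pull-push functor $(f_+)_\star f_-^\star$ does not depend on the choice of $\widetilde X$. Here and below, all functors are derived.

\begin{example}
\label{ex:A4}
Let $b_j=(j,1)\in\ZZ^2$. Let $X_-=[\CC^2/\mu_5]$ be given by the cone on $b_0$ and $b_5$. Let $X_+$ be the crepant resolution, with rays through $b_0,\dots,b_5$ and toric divisors $D_0,\dots,D_5$. For $\widetilde X$ take the fan of $X_+$ with the points $5b_j$. The pull-push functor sends $\cO(aD_5)$ to
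\[
L_a=\cO\Big(\sum_j\lfloor aj/5\rfloor D_j\Big).
\]
On $D_2\cong\PP^1$, the bundles $L_2$ and $L_3$ have degrees $1$ and $-1$. Coherent sheaves on $X_+$ have no $H^2$, so $\Ext^1(L_2,L_3)$ surjects onto $H^1(\PP^1,\cO(-2))\neq0$. There are no higher extensions between line bundles on $X_-$. So the pull-push functor of this $K$-equivalence is not fully faithful. Twisting $L_3$ by a character shows that it also fails $Q$-equivariantly.
\end{example}

We therefore break the birational map into steps. Consider two ways to modify a toric orbifold $X_1$ into another one, $X_2$:
\begin{itemize}
\item[(a)] make the star subdivision at a point $b\in N$ with $\psi(b)=1$, and take $b$ as the chosen point on the new ray;
\item[(b)] keep the fan, and replace each $b_\tau$ by a lattice point $c_\tau b_\tau$ with $c_\tau\geq1$.
\end{itemize}
Move (a) is inverse to a crepant divisorial contraction, and move (b) increases the boundary divisor on the coarse moduli space. Kawamata proves that the pull-push functor $D^b(X_1)\to D^b(X_2)$ is an equivalence in case (a), and is fully faithful in case (b) \cite[Theorem~4.2]{Kaw05}. These statements are local over $|X_1|$, so they require no projectivity.

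There may be very few lattice points with $\psi=1$. To get more, let $Q[k]\subset Q$ be the $k$-torsion subgroup, and set
\[
X^{(k)}=\big[X/Q[k]\big].
\]
This is the toric orbifold with the same fan and the same points $b_\tau$, in the lattice $\frac1kN$. Its torus is $Q/Q[k]$, and it has the same function $\psi$ as $X$.

\begin{proposition}
\label{prop:factor}
Suppose that $K_{X_-}\leq K_{X_+}$. For all sufficiently divisible $k$, one can pass from $X_-^{(k)}$ to $X_+^{(k)}$ by moves of type \textup{(a)}, their inverses, and one move of type \textup{(b)}. If $X_\pm$ are $K$-equivalent, the move of type \textup{(b)} is the identity.
\end{proposition}

\begin{proof}
The weak factorization theorem for toric varieties~\cite{Morelli,Wl,AMR} states that two non-singular fans with the same support are connected, through non-singular fans, by star subdivisions and their inverses. A simplicial fan becomes non-singular after star subdivisions. So any two simplicial fans with the same support are connected in this way through simplicial fans.

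Choose a common simplicial refinement $\Sigma_0$ of $\Sigma_-$ and $\Sigma_+$. The graphs of $\psi_-$ over the cones of $\Sigma_-$, and over the cones of $\Sigma_0$, form two rational simplicial fans in $N_\RR\oplus\RR$ with the same support. Connect them as above and project to $N_\RR$. This gives a chain of simplicial fans from $\Sigma_-$ to $\Sigma_0$ such that $\psi_-$ is linear on every cone. On each ray in this chain choose the point with $\psi_-=1$. Do the same for $\psi_+$, to get a chain from $\Sigma_0$ to $\Sigma_+$.

We have chosen finitely many rational points, and they lie in $\frac1kN$ for all sufficiently divisible $k$. In that lattice, each step of either chain is a move of type (a) or its inverse. Since $\psi_+\leq\psi_-$, the two sets of points chosen on $\Sigma_0$ differ by a move of type (b). They coincide if $\psi_+=\psi_-$.
\end{proof}

\section{$K$-Equivalence is Derived Equivalence up to Isogeny}
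\label{sec:derived}

\begin{definition}
A \emph{birational kernel} from $X_-$ to $X_+$ is an object $\cP\in D^b_Q(X_-\times X_+)$ whose support is proper over both factors, and whose restriction to $Q\times X_+$ is the structure sheaf of the diagonal of $Q$.
\end{definition}

A birational kernel defines a Fourier--Mukai functor $\Phi\colon D^b(X_-)\to D^b(X_+)$. Its right and left adjoints $\Phi_R$ and $\Phi_L$ have kernels
\[
\cP^\vee\otimes\omega_{X_-}[n]\qquad\text{and}\qquad\cP^\vee\otimes\omega_{X_+}[n].
\]
The same kernels give adjoint functors between the $H$-equivariant categories, for every closed subgroup $H\subset Q$. Whether a unit or counit is an isomorphism can be tested after forgetting the $H$-action. So if $\Phi$ is fully faithful, or an equivalence, then so are all of its equivariant versions.

\begin{theorem}
\label{thm:DK}
Let $X_\pm$ be toric orbifolds with the same lattice. The following are equivalent:
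\begin{enumerate}
\item $K_{X_-}\leq K_{X_+}$;
\item for all sufficiently divisible $k$, there is a birational kernel that defines a fully faithful functor $D^b\big(X_-^{(k)}\big)\to D^b\big(X_+^{(k)}\big)$;
\item there is such a kernel for some $k\geq1$.
\end{enumerate}
The same holds with $K$-equivalence in \textup{(1)} and equivalences of categories in \textup{(2)} and \textup{(3)}. In particular, if $X_\pm$ are $K$-equivalent then there is a $k$ such that $D^b_H(X_-)\cong D^b_H(X_+)$ for every closed subgroup $H$ with $Q[k]\subset H\subset Q$.
\end{theorem}

\begin{proof}
The pull-push functor of a move has a birational kernel. So does its right adjoint, because relative dualizing sheaves are trivial on the torus. Birational kernels are closed under composition. Thus Proposition~\ref{prop:factor} and Kawamata's theorem show that (1) implies (2), in both versions. The final assertion follows, since $D^b_H(X)=D^b_{H/Q[k]}(X^{(k)})$. Clearly (2) implies (3).

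To show that (3) implies (1) we compare the two adjoints, as in~\cite{Kaw02}. Enlarging the lattice does not change $\psi_\pm$, so we may assume that $k=1$. The closure of the diagonal of $Q$ lies in the support of $\cP$, so it is proper over both factors. Hence $|\Sigma_-|=|\Sigma_+|$.

As $\Phi$ is fully faithful, the unit $\id\to\Phi\Phi_L$ induces a natural transformation
\[
\theta\colon\Phi_R\longrightarrow\Phi_R\Phi\Phi_L\cong\Phi_L.
\]
We form it on the enhanced equivariant categories of quasi-coherent sheaves. The stacks $[X_\pm/Q]$ are perfect. So continuous functors between these categories that are linear over $BQ$, together with their natural transformations, are equivalent to equivariant kernels and their morphisms \cite[Theorem~1.2]{BFN}. Thus $\theta$ is a $Q$-equivariant morphism
\[
\theta\colon\cP^\vee\otimes\omega_{X_-}\longrightarrow\cP^\vee\otimes\omega_{X_+}.
\]
It is an isomorphism on objects in the image of $\Phi$, and these include the skyscraper sheaves at points of $Q$. So $\theta$ is an isomorphism over $Q\times Q$. There $\cP^\vee$ is a line bundle on the diagonal, placed in degree $n$. Trivialize both canonical bundles on $Q$ by the invariant volume form $\eta$. By equivariance, $\theta|_{Q\times Q}$ is multiplication by a non-zero constant $c$.

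Let $u\in N\cap|\Sigma_\pm|$. After replacing $u$ by a multiple, the cocharacter $u$ extends to morphisms $\gamma_\pm\colon\Spec\CC[t]\to X_\pm$. The line bundle $\gamma_\pm^\star\omega_{X_\pm}$ is generated by $t^{\psi_\pm(u)}\eta$. Pull $\theta$ back along $\gamma=(\gamma_-,\gamma_+)$, take cohomology in degree $n$, and divide out torsion. Since $\mathcal H^n(\gamma^\star\cP^\vee)$ has generic rank one, we obtain a homomorphism
\[
\gamma_-^\star\omega_{X_-}\longrightarrow\gamma_+^\star\omega_{X_+},\qquad\eta\longmapsto c\,\eta.
\]
Its regularity at $t=0$ means that $\psi_+(u)\leq\psi_-(u)$. If $\Phi$ is an equivalence then $\theta$ is an isomorphism, and so $\psi_+(u)=\psi_-(u)$.
\end{proof}

\end{document}
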